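\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{A simple $2$-approximate distance labeling scheme for $K_4$-free bridged graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An approximate distance labeling scheme stores a short label at each vertex of a graph, so that two labels suffice to estimate the distance between their vertices. Chepoi, Labourel, and Ratel proved that $K_4$-free bridged graphs have a $4$-approximate scheme with labels of $O(\log^3 n)$ bits, constructed in $O(n^2\log n)$ time and decoded in constant time. We give a short proof of this theorem, which also lowers the factor from $4$ to $2$. It uses only the convexity of balls and the triangle condition. Any factor smaller than $2$ requires labels of $\Omega(\sqrt n)$ bits.
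\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distance labeling schemes}
Let $k\ge 1$. A \emph{$k$-approximate distance labeling scheme} for a class of graphs has two parts. The \emph{encoder} receives a graph $G$ of the class and attaches a binary word, the \emph{label}, to each vertex. The \emph{decoder} receives the labels of two vertices $u,v$, but not the graph, and must output an integer between $d_G(u,v)$ and $k\cdot d_G(u,v)$. The scheme is \emph{exact} if $k=1$. One would like labels whose length is polylogarithmic in the number $n$ of vertices, together with fast encoding and decoding.

\subsection{Related work}
The optimal length of exact labels is $\Theta(n)$ for arbitrary graphs and $\Theta(\log^2 n)$ for trees \cite{GPPR,Peleg}. For trees, the leading constant was determined in \cite{AGHP,FGNW}, where it is also shown that $O(\log n)$ bits suffice for any fixed factor $k>1$. Exact polylogarithmic labels are known for non-positively curved plane graphs \cite{CDV} and for cube-free median graphs \cite{CLRmedian}; see \cite{BDH} for general median graphs.

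\subsection{Bridged graphs}
A graph is \emph{bridged} if it has no isometric cycle of length greater than $3$ \cite{FJ,SC}. These graphs are the $1$-skeletons of systolic complexes \cite{ChCAT,JS}, and the $K_4$-free ones correspond to complexes of dimension at most two. Chepoi, Labourel, and Ratel \cite{CLR} constructed a $4$-approximate scheme with labels of $O(\log^3 n)$ bits for $K_4$-free bridged graphs, and we know of no other proof of their theorem. Recently, Blufstein, Chepoi, Gui, and Osajda \cite{BCGO} bounded the Assouad--Nagata dimension of these graphs. The covers given by such a bound also estimate distances up to a constant factor, which depends on the diameters of the covering sets; we do not use them.

\subsection{Our results}
The following statement contains the main theorem of \cite{CLR}, since a $2$-approximate scheme is also $4$-approximate.

\begin{theorem}\label{thm:main}
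The $K_4$-free bridged graphs on $n$ vertices have a $2$-approximate distance labeling scheme with labels of $O(\log^3 n)$ bits and constant decoding time. Given the distance matrix of the graph, all labels can be computed in $O(n^2\log n)$ time.
\end{theorem}

Section~\ref{sec:ideas} outlines the scheme and compares it with that of \cite{CLR}. Section~\ref{sec:prelim} recalls the two classical properties of bridged graphs that we need. All the geometry is in Section~\ref{sec:geometry}. Section~\ref{sec:medians} describes a recursive partition that works in any graph, and Section~\ref{sec:scheme} completes the proof. In Section~\ref{sec:conclusion} we show that the factor $2$ is optimal, and that $O(\log^2 n)$ bits suffice for any fixed larger factor.

\section{Main ideas of the scheme}\label{sec:ideas}

Fix a vertex $z$, and let $T$ be the tree formed by the vertices that are joined to $z$ by a unique shortest path. For every vertex $u$, the shortest $(z,u)$-paths meet $T$ in at most two branches, whose ends are the \emph{exits} of $u$. For instance, in the triangular grid $T$ consists of six rays, and the exits of $u\notin T$ are the obtuse corners of the parallelogram between $z$ and $u$.

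Now let $w$ be a vertex furthest from $z$ that lies both on a shortest $(z,u)$-path and on a shortest $(z,v)$-path. Going from $u$ to $v$ through $w$ at most doubles the distance. The key observation is that $w$ belongs to $T$, unless the same neighbors of $z$ lead towards $u$ and towards $v$. So, apart from such pairs, the four distances in $T$ between the exits of $u$ and those of $v$ give a $2$-approximation. If $z$ is a median vertex, the pairs left over lie inside classes of at most half the size, and we recurse.

Several ingredients come from \cite{CLR}, which builds on \cite{CLRmedian}: the recursion on median vertices, the grouping of vertices by their projections on the neighborhood of the median, and the storage of two exits on a tree. In particular, our Lemma~\ref{lem:exits} is a form of \cite[Lemma~5]{CLR}, proved here without the description of intervals used there. The simplification comes from two changes.

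\begin{enumerate}[(1)]
\item We use the single tree $T$, where \cite{CLR} uses the boundary of each part of the partition. The key observation (Lemma~\ref{lem:outside}) then treats all pairs at once. It replaces the study of boundaries and of projections on them, the classification of pairs of vertices, and the Gauss--Bonnet argument.
\item We recurse on sets of vertices and always measure distances in the whole graph. Hence we never need to prove that the parts are isometric or bridged, and we may merge them freely.
\end{enumerate}

No result of \cite{CLR} is used below.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notions}
Graphs are finite, simple and, unless they are only auxiliary, connected. We write $d(u,v)$ for the distance in the graph under consideration, and $B_r(u):=\{x: d(u,x)\le r\}$ for a \emph{ball}. The \emph{interval} $I(u,v)$ is the set of vertices lying on shortest $(u,v)$-paths. A set is \emph{convex} if it contains $I(u,v)$ whenever it contains $u$ and $v$. We denote by
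\[
N(u,v):=\{x : d(u,x)=1 \text{ and } d(x,v)=d(u,v)-1\}
\]
the set of neighbors of $u$ in $I(u,v)$. It is empty only if $u=v$.

Running times refer to the word RAM with words of $\Theta(\log n)$ bits. In this model, the first position at which two words differ can be found in constant time \cite{FW}.

\subsection{Bridged graphs}
Every bridged graph has the following two properties; see \cite{FJ,SC} for the first and \cite{Ch89} for the second.
\begin{enumerate}
\item[\textbf{(B)}] Every ball is convex.
\item[\textbf{(TC)}] (\emph{Triangle condition.}) If $x$ and $y$ are adjacent and $d(x,s)=d(y,s)=k$, then $x$ and $y$ have a common neighbor at distance $k-1$ from $s$.
\end{enumerate}

\section{Intervals and the tree of unique shortest paths}\label{sec:geometry}

In this section, $G=(V,E)$ is a $K_4$-free bridged graph and $z$ is a fixed vertex.

\subsection{Intervals}
We begin with two known facts and include their proofs. The second is usually derived from the fact that metric triangles of bridged graphs are equilateral \cite{Ch89}.

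\begin{lemma}\label{lem:two}
For $w\ne s$, the set $N(w,s)$ consists of one vertex or of two adjacent vertices.
\end{lemma}

\begin{proof}
The ball $B_{d(w,s)-1}(s)$ contains $N(w,s)$ but not $w$. By (B), any two vertices of $N(w,s)$ are therefore adjacent. Three of them would form a $K_4$ with $w$.
\end{proof}

\begin{lemma}\label{lem:detour}
If $w$ is a vertex of $I(z,u)\cap I(z,v)$ furthest from $z$, then $d(u,w)+d(w,v)\le 2\,d(u,v)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $d(u,w)\le d(u,v)$. Otherwise the ball $B:=B_{d(u,w)-1}(u)$ contains $v$ but not $w$. Let $k:=d(w,v)$, and pick a neighbor $x$ of $w$ in $B$. By (B) we have $I(x,v)\subseteq B$, so $w\notin I(x,v)$, and hence $d(x,v)\le k$. If $d(x,v)=k$, then (TC) gives a common neighbor of $x$ and $w$ at distance $k-1$ from $v$. It lies in $I(x,v)\subseteq B$, and we replace $x$ by it. In either case we obtain a neighbor $x$ of $w$ that is closer than $w$ to both $u$ and $v$. Then $x\in I(z,u)\cap I(z,v)$ and $d(z,x)=d(z,w)+1$, contrary to the choice of $w$.
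\end{proof}

\subsection{Forks and exits}
The \emph{level} of a vertex $w$ is $d(z,w)$, and its \emph{parents} are the vertices of $N(w,z)$. Let $T$ be the set of vertices $w$ joined to $z$ by a unique shortest path, which we call the \emph{branch} of $w$. Thus a vertex $w\ne z$ belongs to $T$ if and only if it has exactly one parent and this parent belongs to $T$. The edges from these vertices to their parents make $T$ a tree rooted at $z$, whose distance we denote by $d_T$.

For $u\in V$, set $T(u):=T\cap I(z,u)$. The parents of a vertex of $I(z,u)$ also lie in $I(z,u)$, so $T(u)$ is a subtree of $T$ containing $z$. A \emph{fork} of $T(u)$ is a vertex with at least two children in this subtree.

\begin{lemma}\label{lem:fork}
Let $c$ be a fork of $T(u)$, and let $a,b$ be two of its children in $T(u)$. Then every shortest $(z,u)$-path passes through $c$, and next through $a$ or $b$.
\end{lemma}

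\begin{proof}
Both $a$ and $b$ lie in $N(c,u)$, so $N(c,u)=\{a,b\}$ by Lemma~\ref{lem:two}. It remains to show that the set $C$ of vertices of $I(z,u)$ at the level of $c$ is reduced to $c$. By (B), the set $C=B_{d(z,c)}(z)\cap B_{d(c,u)}(u)$ is convex. So if $C\ne\{c\}$, then $c$ has a neighbor $c'\in C$. By (TC), applied to the edge $cc'$ and the vertex $u$, the vertex $c'$ is adjacent to a vertex of $N(c,u)$, say $a$. Then $a$ has two parents, $c$ and $c'$, which contradicts $a\in T$.
\end{proof}

\begin{lemma}\label{lem:exits}
The tree $T(u)$ is the union of the branches of two vertices $u_1,u_2$, possibly equal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fork}, each fork has exactly two children in $T(u)$, and distinct forks have distinct levels. Suppose that there are two forks $c$ and $c'$, where $c$ has the smaller level. Each of the two children of $c$ lies on a shortest $(z,u)$-path, and both these paths pass through $c'$. This gives two shortest $(z,c')$-paths, although $c'\in T$. Hence $T(u)$ has at most one fork, and so at most two childless vertices.
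\end{proof}

We call $u_1$ and $u_2$ the \emph{exits} of $u$.

\begin{lemma}\label{lem:outside}
If $w\in I(z,u)\setminus T$, then $N(z,w)=N(z,u)$.
\end{lemma}

\begin{proof}
Since $I(z,w)\subseteq I(z,u)$, we have $N(z,w)\subseteq N(z,u)$. For the converse, take a vertex of $I(z,w)\setminus T$ of smallest level. All its parents are in $T$, so it has more than one. By Lemma~\ref{lem:two} they are two adjacent vertices $a$ and $b$. By (TC), $a$ and $b$ have a common parent, which is a fork of $T(u)$. Any $x\in N(z,u)$ lies on a shortest $(z,u)$-path, and this path passes through $a$ or $b$ by Lemma~\ref{lem:fork}. Thus $x\in I(z,a)\cup I(z,b)\subseteq I(z,w)$, that is, $x\in N(z,w)$.
\end{proof}

\subsection{The distance estimate}
For vertices $u,v$ with exits $u_1,u_2$ and $v_1,v_2$, define
\begin{equation}\label{eq:estimate}
\delta_z(u,v):=\min_{i,j\in\{1,2\}}\bigl(d(u,u_i)+d_T(u_i,v_j)+d(v_j,v)\bigr).
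\end{equation}

\begin{proposition}\label{prop:estimate}
If $N(z,u)\ne N(z,v)$, then $d(u,v)\le\delta_z(u,v)\le 2\,d(u,v)$.
\end{proposition}

\begin{proof}
Each term of \eqref{eq:estimate} is the length of a $(u,v)$-walk in $G$, which gives the first inequality. Let $w$ be a vertex of $I(z,u)\cap I(z,v)$ furthest from $z$. If $w\notin T$, then Lemma~\ref{lem:outside} yields $N(z,u)=N(z,w)=N(z,v)$, which is excluded. So $w\in T(u)\cap T(v)$, and by Lemma~\ref{lem:exits} it lies on the branches of some exits $u_i$ and $v_j$. The vertices $z,w,u_i,u$ appear in this order on a shortest path, whence $d(u,u_i)+d_T(u_i,w)=d(u,w)$. Likewise $d_T(w,v_j)+d(v_j,v)=d(w,v)$. Therefore $\delta_z(u,v)\le d(u,w)+d(w,v)$, and Lemma~\ref{lem:detour} concludes the proof.
\end{proof}

\section{Partition by median vertices}\label{sec:medians}

The arguments of this section are standard and apply to any connected graph $H$ with at most $n$ vertices. A \emph{median} of a set $U$ of vertices is a vertex $z$ of $H$, not necessarily in $U$, that minimizes $\sum_{u\in U}d(z,u)$.

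\begin{lemma}\label{lem:split}
Let $z$ be a median of $U$, where $|U|\ge2$. Then $U$ can be partitioned into two sets $U_0,U_1$ of size at most $\frac34|U|$ such that $N(z,u)\ne N(z,v)$ for all $u\in U_0$ and $v\in U_1$.
\end{lemma}

\begin{proof}
Let $x$ be a neighbor of $z$. Moving from $z$ to $x$ decreases by $1$ the distance to each $u$ with $x\in N(z,u)$, and increases every other distance by at most $1$. As $z$ is a median, at most $|U|/2$ vertices $u\in U$ satisfy $x\in N(z,u)$. Group the vertices $u\in U$ into classes according to the set $N(z,u)$. Only $u=z$ gives the empty set, so every class has size at most $|U|/2$. Put classes into $U_0$, one at a time, until $|U_0|\ge|U|/4$, and put the others into $U_1$.
\end{proof}

The \emph{decomposition} of a nonempty set $X$ of vertices of $H$ is obtained by splitting $X$ as in Lemma~\ref{lem:split}, then splitting both parts, and so on until only singletons remain. Medians and distances are always taken in $H$. The decomposition is a binary tree of depth $O(\log n)$ with $|X|-1$ splits. The \emph{address} of $u\in X$ is the binary word describing the path from the root to $\{u\}$. For $u\ne v$, the split that separates $u$ from $v$ occurs at the depth given by the first position where their addresses differ. Since an address has $O(\log n)$ bits, this depth is computed in constant time.

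As a first application we recover the tree labels of Peleg \cite{Peleg}, with the time bounds that we need.

\begin{lemma}\label{lem:trees}
Let $X$ be a nonempty set of vertices of a tree $S$ with at most $n$ vertices. In $O(n|X|)$ time, one can give the vertices of $X$ labels of $O(\log^2 n)$ bits from which their distances in $S$ are decoded exactly in constant time.
\end{lemma}

\begin{proof}
Decompose $X$ in $S$. The label of $u$ consists of its address and an array giving, for each split set containing $u$, the distance from $u$ to the median of that set. If $u$ and $v$ are separated by the split with median $z$, then $N(z,u)\ne N(z,v)$. In a tree this implies $d_S(u,v)=d_S(u,z)+d_S(z,v)$, and both terms are in the labels.

Each of the $|X|-1$ splits takes $O(n)$ time. Indeed, one traversal of $S$ counts the vertices of the current set $U$ on both sides of every edge. The sum of distances to $U$ changes across an edge by the difference of these two counts, so a second traversal finds a median $z$. A third one, from $z$, gives all $d_S(z,u)$ and $N(z,u)$.
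\end{proof}

\section{Distance labeling scheme}\label{sec:scheme}

We now prove Theorem~\ref{thm:main}. Let $G=(V,E)$ be a $K_4$-free bridged graph with $n$ vertices.

\subsection{Encoding}
Decompose $V$ in $G$. For each set $U$ of the decomposition with $|U|\ge 2$, let $z$ be the median used to split it, and proceed as follows, with $T$ and the exits taken with respect to $z$.
\begin{enumerate}[(1)]
\item For each $u\in U$, compute the tree $T(u)$ and the exits $u_1,u_2$.
\item Apply Lemma~\ref{lem:trees} to the subtree $S:=\bigcup_{u\in U}T(u)$ of $T$ and to the set $X$ of all these exits. Let $\lambda(x)$ be the label obtained for $x\in X$.
\item Give each $u\in U$ the \emph{record} $\bigl(\lambda(u_1),\ d(u,u_1),\ \lambda(u_2),\ d(u,u_2)\bigr)$.
\end{enumerate}
The label of $u$ consists of its address and the array of its records, ordered by depth. All fields are padded to lengths that depend only on $n$, so any of them can be located in constant time.

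\subsection{Distance queries}
Given the labels of $u$ and $v$, the decoder returns $0$ if the addresses are equal. Otherwise it finds the depth of the split separating $u$ from $v$, and reads the two records at this depth. From the labels $\lambda$ it obtains the four distances $d_S(u_i,v_j)=d_T(u_i,v_j)$. It returns the value $\delta_z(u,v)$ given by \eqref{eq:estimate}, where $z$ is the median of that split.

\subsection{Correctness and complexity}
By Lemma~\ref{lem:split} we have $N(z,u)\ne N(z,v)$, so by Proposition~\ref{prop:estimate} the returned value lies between $d(u,v)$ and $2\,d(u,v)$. Decoding takes constant time. A label contains $O(\log n)$ records of $O(\log^2 n)$ bits, hence $O(\log^3 n)$ bits in all.

We claim that a set $U$ is processed in $O(n|U|)$ time. The distance matrix gives a median $z$ within this time. For each $u\in U$, it also gives in $O(n)$ time the levels $C_0,C_1,\dots$ of $I(z,u)$, and in particular $N(z,u)=C_1$. These last sets have at most two elements, so the split of $U$ is found in $O(|U|^2)$ time.

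The tree $T(u)$ is built level by level. A vertex of $C_{i+1}$ belongs to $T(u)$ if and only if it has exactly one neighbor in $C_i$ and this neighbor belongs to $T(u)$. By Lemma~\ref{lem:exits}, $C_i$ contains at most two vertices of $T(u)$, and by Lemma~\ref{lem:two} each of them has at most two neighbors in $C_{i+1}$. Thus there are at most four candidates, and they are found and tested with $O(|C_i|+|C_{i+1}|)$ look-ups in the matrix. Summing over $i$, we obtain $T(u)$ and the exits in $O(n)$ time. Finally, $|X|\le 2|U|$, so steps (2) and (3) take $O(n|U|)$ time. This proves the claim.

The sets at any one depth of the decomposition are disjoint, so together they cost $O(n^2)$ time. As the depth is $O(\log n)$, the encoding takes $O(n^2\log n)$ time. Theorem~\ref{thm:main} is proved. \qed

\section{Conclusion}\label{sec:conclusion}

We end with two complements and a question. First, the factor in Theorem~\ref{thm:main} cannot be lowered. To see this, we combine the usual counting argument (see \cite{GPPR}) with the remark of \cite{CLR} that every graph of girth at least $6$ occurs in the neighborhood of a vertex of a $K_4$-free bridged graph.

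\begin{proposition}\label{prop:lower}
For $k<2$, every $k$-approximate distance labeling scheme for $K_4$-free bridged graphs on $n$ vertices uses labels of $\Omega(\sqrt n)$ bits.
\end{proposition}

\begin{proof}
Let $H$ be a graph of girth at least $6$ with $n-1$ vertices and $m=\Omega(n^{3/2})$ edges, for example the incidence graph of a projective plane of suitable order, with isolated vertices added. For $F\subseteq E(H)$, let $G_F$ be the graph $(V(H),F)$ together with a new vertex adjacent to all others. It contains no $K_4$. Its diameter is at most $2$, so its isometric cycles have length at most $5$. An isometric cycle of length $4$ or $5$ is induced, so it would avoid the new vertex and be a cycle of $H$. Hence $G_F$ is bridged.

Two distinct vertices of $G_F$ are adjacent exactly when the decoder outputs a value less than $2$. Thus the list of the $n$ labels determines $F$. If labels have at most $L$ bits, then $2^{(L+1)n}\ge 2^m$, which gives $L=\Omega(\sqrt n)$.
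\end{proof}

Second, a slightly larger factor allows shorter labels.

\begin{corollary}\label{cor:short}
For every fixed $0<\varepsilon\le2$, the $K_4$-free bridged graphs on $n$ vertices have a $(2+\varepsilon)$-approximate distance labeling scheme with labels of $O(\log^2 n)$ bits and constant decoding time.
\end{corollary}

\begin{proof}
Trees have a $(1+\varepsilon/2)$-approximate scheme with labels of $O(\log n)$ bits and constant decoding time \cite{AGHP,FGNW}. Use it instead of Lemma~\ref{lem:trees} in step (2). Each record then has $O(\log n)$ bits, and the returned value lies between $\delta_z(u,v)$ and $(1+\varepsilon/2)\,\delta_z(u,v)$.
\end{proof}

Since only (B), (TC), and the absence of $K_4$ were used, Theorem~\ref{thm:main} and Corollary~\ref{cor:short} extend to the $K_4$-free weakly bridged graphs of \cite{CO}. The absence of $K_4$ enters only through Lemma~\ref{lem:two}, but it is essential to Lemma~\ref{lem:fork}. Our argument therefore does not answer the following question of \cite{CLR}.

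\begin{question}
Can distances in all bridged graphs be approximated within a constant factor from labels of polylogarithmic length?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGHP}
S.~Alstrup, I.~L. G{\o}rtz, E.~B. Halvorsen, and E.~Porat.
Distance labeling schemes for trees.
In \emph{ICALP}, article 132, 2016. arXiv:1507.04046.

\bibitem{BDH}
P.~Berg\'e, G.~Ducoffe, and M.~Habib.
Quasilinear-time eccentricities computation, and more, on median graphs.
arXiv:2410.10235, 2024.

\bibitem{BCGO}
M.~Blufstein, V.~Chepoi, H.~Gui, and D.~Osajda.
Assouad--Nagata dimension of systolic complexes with almost flat intervals.
arXiv:2611.05763, 2026.

\bibitem{Ch89}
V.~Chepoi.
Classification of graphs by means of metric triangles.
\emph{Metody Diskret. Analiz.}, 49:75--93, 1989.

\bibitem{ChCAT}
V.~Chepoi.
Graphs of some CAT(0) complexes.
\emph{Adv. Appl. Math.}, 24:125--179, 2000.

\bibitem{CDV}
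V.~Chepoi, F.~F. Dragan, and Y.~Vax\`es.
Distance and routing labeling schemes for non-positively curved plane graphs.
\emph{J. Algorithms}, 61:60--88, 2006.

\bibitem{CLRmedian}
V.~Chepoi, A.~Labourel, and S.~Ratel.
Distance and routing labeling schemes for cube-free median graphs.
\emph{Algorithmica}, 83:252--296, 2021.

\bibitem{CLR}
V.~Chepoi, A.~Labourel, and S.~Ratel.
Distance labeling schemes for $K_4$-free bridged graphs.
arXiv:2007.14192. Short version in \emph{SIROCCO}, 2020.

\bibitem{CO}
V.~Chepoi and D.~Osajda.
Dismantlability of weakly systolic complexes and applications.
\emph{Trans. Amer. Math. Soc.}, 367:1247--1272, 2015.

\bibitem{FJ}
M.~Farber and R.~E. Jamison.
On local convexity in graphs.
\emph{Discrete Math.}, 66:231--247, 1987.

\bibitem{FW}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J. Comput. Syst. Sci.}, 47:424--436, 1993.

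\bibitem{FGNW}
O.~Freedman, P.~Gawrychowski, P.~K. Nicholson, and O.~Weimann.
Optimal distance labeling schemes for trees.
In \emph{PODC}, pages 185--194, 2017. arXiv:1608.00212.

\bibitem{GPPR}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
Distance labeling in graphs.
\emph{J. Algorithms}, 53:85--112, 2004.

\bibitem{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Simplicial nonpositive curvature.
\emph{Publ. Math. IH\'ES}, 104:1--85, 2006.

\bibitem{Peleg}
D.~Peleg.
Proximity-preserving labeling schemes.
\emph{J. Graph Theory}, 33:167--176, 2000.

\bibitem{SC}
V.~Soltan and V.~Chepoi.
Conditions for invariance of set diameters under $d$-convexification in a graph.
\emph{Cybernetics}, 19:750--756, 1983.

\end{thebibliography}

\end{document}
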